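# Quicksort Estimates the Chamfer Distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakshi, Indyk, Jayaram, Silwal and Waingarten showed that the Chamfer distance between two $n$-point sets in $\ell_1^d$ or $\ell_2^d$ can be estimated within a factor $1\pm\varepsilon$ in time $O(nd\log n/\varepsilon^2)$. We give a short, self-contained proof. We keep their importance sampling step, but obtain the sampling weights from one run of randomized quicksort: the weight of a point is its distance to the closest pivot it meets. The proof needs no grids, distance scales, aspect ratio reduction or dimension reduction, and it treats all $\ell_p$ norms at once.

## 1. Introduction

Let $A,B\subset\mathbb R^d$ be nonempty sets of at most $n$ points each, where $n\ge2$. Fix $1\le p<\infty$ and write $\|\cdot\|$ for the $\ell_p$ norm. The *Chamfer distance* from $A$ to $B$ is
$$
\mathrm{CH}=\sum_{a\in A}r_a,\qquad\text{where}\quad r_a=\min_{b\in B}\|a-b\|.
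$$

**Theorem.** *Given $A$, $B$ and $0<\varepsilon<1$, the algorithm of Section 2 runs in worst-case time $O(p\,nd\log n/\varepsilon^2)$. With probability at least $99/100$, its output $\eta$ satisfies*
$$
(1-\varepsilon)\,\mathrm{CH}\le\eta\le(1+\varepsilon)\,\mathrm{CH}.
$$

The cases $p=1$ and $p=2$ are the main theorem of Bakshi et al. [1], with the same running time and success probability. The coordinates are arbitrary real numbers.

As in [1], real arithmetic, comparisons and draws from standard distributions have unit cost. We draw only uniform and exponential variables. Evaluating the norm also requires $p$-th powers and roots, which we count at unit cost.

### Previous proofs

The proof in [1] computes weights $D_a\ge r_a$ whose sum is $O(\log n)\cdot\mathrm{CH}$ in expectation. It then samples $O(\log n/\varepsilon^2)$ points in proportion to these weights and finds their nearest neighbors by brute force. The sampling step is easy. Constructing the weights takes four ingredients:

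1. Upper and lower bounds on the collision probability in a randomly shifted grid.
2. A tail analysis of the first collision among $O(\log(n/\varepsilon))$ grids of different scales.
3. A reduction to polynomial aspect ratio, using a stable random projection, a further random partition and a random perturbation.
4. An embedding of $\ell_2$ into $\ell_1$, for the Euclidean case.

The simplest earlier analysis that we know is due to Feng and Indyk [2, Section 3]. They use two randomly shifted quadtrees, which reduces ingredient 2 to a union bound and a geometric series. They still need ingredient 1, and ingredient 3 for unrestricted coordinates. Their analysis is for $\ell_1$, so recovering the full theorem from it also takes ingredient 4.

With further machinery, [2] achieves time $O(nd(\log\log n+\log(1/\varepsilon))/\varepsilon^2)$ for $\ell_1$ on a word RAM. Feng and Woodruff [3] obtain this bound for $\ell_2$ by adding a fast Johnson–Lindenstrauss transform. They also treat $1<p<2$ by embedding into $\ell_1$. These are the best running times we know for constant $\varepsilon$, and we do not reprove or improve them.

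### What is new

We replace all four ingredients by a quicksort recursion with pivots drawn from $B$. Let $b$ be a nearest neighbor of $a$. Under our comparison rule, a pivot $z$ separates $a$ from $b$ with probability at most $p\,r_a/\|a-z\|$. If it does, $a$ can use $z$ in place of $b$, at cost $\|a-z\|$. The distance to the pivot cancels:
$$
\|a-z\|\cdot\frac{p\,r_a}{\|a-z\|}=p\,r_a .
$$
So each level of the recursion costs at most $p\,r_a$ in expectation, and there are $O(\log n)$ levels. The depth bound is combinatorial, so the aspect ratio plays no role.

This construction of the weights and its analysis are our contribution. The argument also covers $p>2$, which [1–3] do not give algorithms for.

The components have precedents, although we prove everything we use.

- For Euclidean random projections, the separation bound appears in Kleinberg [4] and Dasgupta and Sinha [5]. The latter use it to bound the probability that a random projection tree misses the exact nearest neighbor.
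- Our comparison rule is a signed version of sampling with shared exponential clocks [6, 7].
- Raising coordinates to the $p$-th power is the idea of the Mazur map, used for nearest neighbor search in [8, 9].
- Ailon and Mohri [10] showed that quicksort remains fast when comparisons are not transitive.

## 2. The algorithm

**Random signs.** Draw independent exponential variables $E_1,\dots,E_d$ of mean $1$. For $u\in\mathbb R^d$, define
$$
s(u)=\operatorname{sign}(u_i),\qquad\text{where $i$ is the first index maximizing } |u_i|^p/E_i .
$$
We call the function $s$ a *random sign*. It can be drawn and evaluated in time $O(d)$. It always satisfies $s(-u)=-s(u)$, and $s(u)=0$ only for $u=0$.

**Parameters.** Let
$$
L=\lceil\log_{3/2}(200n^2)\rceil,\qquad T=\lceil 200\,pL/\varepsilon^2\rceil .
$$

**Step 1: weights.** Set $D_a=\infty$ for all $a\in A$, and run $\mathrm{Split}(A,B,0)$. The third argument is the *depth* of the call.

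> $\mathrm{Split}(A',B',k)$:
>
> 1. If $B'=\emptyset$ or $k=L$, return.
> 2. Draw a uniform pivot $z\in B'$ and, independently, a fresh random sign $s$.
> 3. For each $a\in A'$, set $D_a\leftarrow\min(D_a,\|a-z\|)$.
> 4. For each $\sigma\in\{+1,-1\}$, call $\mathrm{Split}(A'_\sigma,B'_\sigma,k+1)$, where
> $$A'_\sigma=\{a\in A':s(a-z)=\sigma\},\qquad B'_\sigma=\{b\in B':s(b-z)=\sigma\}.$$

Points equal to the pivot go to neither child. From now on, $D_a$ denotes the final value. It is the distance from $a$ to some point of $B$, so $r_a\le D_a<\infty$.

**Step 2: sampling, as in [1].** Let $D=\sum_{a\in A}D_a$. If $D=0$, output $0$. Otherwise draw $a_1,\dots,a_T$ independently, choosing $a$ with probability $D_a/D$. Compute each $r_{a_t}$ by scanning $B$, and output
$$
\eta=\frac1T\sum_{t=1}^T\frac{D}{D_{a_t}}\,r_{a_t}.
$$

## 3. The proof

**Lemma 1 (separation).** *For all $u,v\in\mathbb R^d$,*
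$$
\|u\|\cdot\Pr[s(u)\ne s(v)]\le p\,\|u-v\|.
$$

*Proof.* We may assume $u\ne0$. Define vectors $M$ and $m$ by
$$
M_i=\max(|u_i|,|v_i|),\qquad
m_i=\begin{cases}\min(|u_i|,|v_i|)&\text{if }u_iv_i>0,\\ 0&\text{otherwise.}\end{cases}
$$
Then $\|M\|\ge\|u\|$. Also $0\le M_i-m_i\le|u_i-v_i|$, so $0\le\|M\|-\|m\|\le\|u-v\|$.

For each $i$ with $m_i>0$, let $W_i$ be the event that $m_i^p/E_i>M_j^p/E_j$ for all $j\ne i$. On $W_i$, the index $i$ is the unique maximizer for both $u$ and $v$. Hence these events are disjoint, and each implies $s(u)=s(v)$. Conditioning on $E_i=t$ gives
$$
\Pr[W_i]=\int_0^\infty e^{-t}\prod_{j\ne i}e^{-tM_j^p/m_i^p}\,dt
=\frac{m_i^p}{m_i^p+\sum_{j\ne i}M_j^p}\ge\frac{m_i^p}{\|M\|^p}.
$$
Sum over $i$, and use $1-x^p\le p(1-x)$ for $0\le x\le1$:
$$
\Pr[s(u)\ne s(v)]\le1-\frac{\|m\|^p}{\|M\|^p}\le p\,\frac{\|M\|-\|m\|}{\|M\|}\le p\,\frac{\|u-v\|}{\|u\|}.\qquad\blacksquare
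$$

Let $G$ be the event that no point of $B$ reaches a call of depth $L$.

**Lemma 2 (depth).** $\Pr[\text{not }G]\le1/200$.

*Proof.* Consider a call that draws a pivot, and fix its set $B'$ and its sign $s$. For any $x,y,z\in B'$, at most two of the following statements hold:
$$
s(x-z)=s(y-z)\ne0,\qquad s(y-x)=s(z-x)\ne0,\qquad s(z-y)=s(x-y)\ne0 .
$$
Indeed, put $\alpha=s(x-z)$, $\beta=s(y-x)$ and $\gamma=s(z-y)$. Since $s$ is odd, the three statements together would give $0\ne\alpha=-\gamma=\beta=-\alpha$.

If $x,y,z$ are independent and uniform in $B'$, the three statements are equally likely, so each has probability at most $2/3$. The first says that the pivot $z$ sends $x$ and $y$ to the same child. Therefore
$$
\mathbb E_z\big[\,|B'_{+1}|^2+|B'_{-1}|^2\,\big]\le\tfrac23|B'|^2 .
$$
By induction on the depth, the sum of $|B'|^2$ over all calls of depth $L$ has expectation at most $(2/3)^Ln^2\le1/200$. This sum is at least $1$ when $G$ fails. $\blacksquare$

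**Lemma 3 (weights).** *For every $a\in A$, we have $\mathbb E[D_a\mathbf 1_G]\le pL\,r_a$.*

*Proof.* Fix a nearest neighbor $b\in B$ of $a$. For $0\le k<L$, at most one call of depth $k$ has both $a\in A'$ and $b\in B'$. If there is such a call, with pivot $z$ and sign $s$, put
$$
X_k=\|a-z\|\cdot\mathbf 1[s(a-z)\ne s(b-z)].
$$
Otherwise put $X_k=0$. Condition on the choices at smaller depths and on $z$. The sign $s$ is independent of these, so Lemma 1 with $u=a-z$ and $v=b-z$ gives $\mathbb E[X_k]\le p\,r_a$.

On $G$, the deepest call containing both $a$ and $b$ has some depth $k<L$. It does not send them to the same child. So either their signs differ, and $D_a\le\|a-z\|=X_k$, or both signs are zero, in which case $a=z$ and $D_a=0$. Thus $D_a\mathbf 1_G\le X_0+\dots+X_{L-1}$. Take expectations. $\blacksquare$

**Proof of the Theorem.**

*Running time.* A call that draws a pivot does $O(d(|A'|+|B'|))$ work, including creating its two children. Every other call returns at once. At each depth the sets $A'$ are disjoint, as are the sets $B'$, so Step 1 takes time $O(ndL)$. In Step 2, each sample is drawn by a scan of the weights and evaluated by a scan of $B$, in time $O(nd)$. The total is
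$$
O(nd(L+T))=O(p\,nd\log n/\varepsilon^2).
$$

*Accuracy.* If $\mathrm{CH}=0$, the output is always $0$. Otherwise $D\ge\mathrm{CH}>0$. Condition on Step 1. Since $0\le r_a\le D_a$, each of the $T$ independent terms averaged in $\eta$ has mean $\sum_{a:D_a>0}r_a=\mathrm{CH}$ and second moment
$$
D\sum_{a:D_a>0}\frac{r_a^2}{D_a}\le D\cdot\mathrm{CH}.
$$
By Chebyshev's inequality, the conditional probability that $|\eta-\mathrm{CH}|>\varepsilon\,\mathrm{CH}$ is at most $D/(T\varepsilon^2\mathrm{CH})$. The event $G$ is determined by Step 1, so Lemmas 2 and 3 give
$$
\Pr\big[|\eta-\mathrm{CH}|>\varepsilon\,\mathrm{CH}\big]
\le\Pr[\text{not }G]+\frac{\mathbb E[D\mathbf 1_G]}{T\varepsilon^2\,\mathrm{CH}}
\le\frac1{200}+\frac{pL}{T\varepsilon^2}\le\frac1{100}.\qquad\blacksquare
$$

## 4. A by-product for large $p$

**Corollary.** *For every $1\le p\le\infty$, the guarantee of the Theorem can be achieved in time $O(\min\{p,\log(2d)\}\cdot nd\log n/\varepsilon^2)$.*

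*Proof.* Let $q=\log_2(2d)$. For $p\le q$, use the Theorem. For $p>q$, we have
$$
\|u\|_p\le\|u\|_q\le d^{1/q}\|u\|_p\le2\|u\|_p .
$$
Define the random signs with exponent $q$, but keep measuring distances in $\ell_p$. Lemma 1 for $\ell_q$ gives
$$
\|u\|_p\cdot\Pr[s(u)\ne s(v)]\le2q\,\|u-v\|_p .
$$
The rest of the proof is unchanged, with the factor $2q$ replacing $p$ in Lemma 3 and in the definition of $T$. $\blacksquare$
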